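\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{microtype}
\calclayout

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\CP}{\bC P}

\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Equivariant line bundles and the Gysin sequence]
{Equivariant line bundles on $4$-manifolds and the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anvari and Hambleton showed that a single congruence decides which isotropy
representations occur for equivariant line bundles over a simply connected
$4$-manifold with a homologically trivial, locally linear action of $\bZ/p$.
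We give a short proof. The left side of the congruence is the degree of an
explicit sum of equivariant Thom classes, and when this degree is zero the
Gysin sequence turns the sum into the required bundle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Equivariant line bundles are a useful tool for finite group actions on
$4$-manifolds. Hambleton, Lee and Madsen \cite{HLM} applied them to locally
linear actions on $\CP^2$, and they enter equivariant gauge theory through
reducible connections and spin$^c$ structures (see \cite{AH,Baraglia}). Anvari
and Hambleton \cite{AH} determined which representations can appear in the
fibres of such a bundle over the fixed set. The purpose of this note is to
prove their theorem by textbook algebraic topology.

\medskip
We first fix the notation. Throughout, $p$ is an odd prime, $\pi=\bZ/p$ has a
chosen generator $t$, and $\bC(a)$ is the representation in which $t$
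multiplies by $\zeta^a$, where $\zeta=e^{2\pi i/p}$. The group $\pi$ acts
locally linearly, and trivially on homology, on a closed, oriented, simply
connected topological $4$-manifold $X$. The fixed set $\Sigma$ is then a finite
disjoint union of points $x_i$ ($i\in I$) and $2$-spheres $F_j$ ($j\in J$); see
\cite[\S2]{Edmonds}. We take $I$ and $J$ disjoint, orient each $F_j$, and
choose a point $x_j\in F_j$.

\begin{definition}\label{def:data}
The following numbers are attached to the action and to a bundle.
\begin{enumerate}
\item The point $x_i$ has an invariant oriented chart
$\bC(a_i)\oplus\bC(b_i)$. The point $x_j$ has an invariant oriented chart
$\bC(0)\oplus\bC(c_j)$, whose first summand is an oriented chart of $F_j$. The
\emph{rotation numbers} $a_i,b_i,c_j$ are units modulo $p$.
\item The self-intersection number of $F_j$ is written $\alpha_j$.
\item An \emph{equivariant line bundle} is a Hermitian line bundle $L\to X$
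(equivalently, a principal $U(1)$-bundle) with a lift of the action. Its
\emph{isotropy weights} $\lambda_i,\lambda_j$ are defined modulo $p$ by
$L|_{x_i}\cong\bC(\lambda_i)$ and $L|_{x_j}\cong\bC(\lambda_j)$.
\end{enumerate}
\end{definition}

Here is the result to be proved.

\begin{thma}[Anvari--Hambleton \cite{AH}]
Let $(X,\pi)$ be as above. Integers $\lambda_i$ \textup{(}$i\in I$\textup{)}
and $\lambda_j$ \textup{(}$j\in J$\textup{)} are, modulo $p$, the isotropy
weights of some equivariant line bundle over $X$ if and only if
\begin{equation}\label{eq:main}
\sum_{i\in I}\frac{\lambda_i}{a_ib_i}
+\sum_{j\in J}\frac{c_jm_j-\lambda_j\alpha_j}{c_j^2}\equiv 0\pmod p
\end{equation}
for some integers $m_j$ \textup{(}$j\in J$\textup{)}. For every equivariant
line bundle $L$ with these weights, \eqref{eq:main} holds with
$m_j=c_1(L)[F_j]$.
\end{thma}

Both directions will be read off from one class $z\in H^4_\pi(X;\bZ)$ in Borel
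cohomology. It is a combination of Thom classes, and its value on $[X]$ reduces
to the left side of \eqref{eq:main}. When this value is zero, $z$ is divisible
by the generator of $H^2(B\pi;\bZ)$, and the quotient is the equivariant Chern
class of the bundle we want.

\begin{remark}
In \cite{AH}, which extends the methods of \cite{HLM}, necessity comes from a
cyclotomic expansion of the twisted $G$-signature formula. That formula is
carried over to locally linear actions by bordism theory and the work of
Freedman. For sufficiency, bundles over the lens spaces surrounding the fixed
set are extended across the free part of the quotient. This step uses linking
forms, an equivariant connected sum with $\CP^2$, and the theorem of Edmonds on
the independence of the classes $[F_j]$ modulo $p$. None of these is needed
below.
\end{remark}

\begin{remark}
For smooth actions, Baraglia \cite[\S3]{Baraglia} has derived the necessity of
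\eqref{eq:main} from the localization theorem. Our proof of necessity is a
pared-down form of that argument, and $z$ is modelled on the inverse to
restriction in the localization formula of Atiyah--Bott and Berline--Vergne
\cite{AB,BV}. By staying in degree four we avoid the localization theorem,
equivariant integration and smoothness. The point which appears to be new is
that the same class proves sufficiency, through Lemma~\ref{lem:degree}(i). We
know of no earlier proof of sufficiency besides the one in \cite{AH}.
\end{remark}

Sections \ref{sec:thom} and \ref{sec:line} recall standard facts about Thom
classes and Chern classes, with proofs valid for locally linear actions.
Theorem~A is proved in Section~\ref{sec:proof}. In Section~\ref{sec:su2} we
note that the congruence of \cite{AH} for $SU(2)$-bundles follows as well.

\section{Equivariant Thom Classes}\label{sec:thom}

In this section we restrict the Thom classes of fixed points and fixed spheres
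to the fixed set. All cohomology has integer coefficients. For a $\pi$-space
$Y$ we put $Y_\pi=Y\times_\pi E\pi$ and $H^*_\pi(Y)=H^*(Y_\pi)$. Recall that
$H^*(B\pi)=\bZ[u]/(pu)$, where the line bundle $\bC(a)_\pi\to B\pi$ has Euler
class $au$. By the K\"unneth formula,
\[
H^2_\pi(F_j)=(\bZ/p)\,u\oplus\bZ\,h_j ,
\]
where $h_j\in H^2(F_j)$ is the orientation class. The two coefficients of a
class are found by restricting it to $H^2_\pi(x_j)$ and to $H^2(F_j)$. For
$z\in H^4_\pi(X)$, the \emph{degree} $\deg z\in\bZ$ is obtained by restricting
$z$ to the fibre $X\subset X_\pi$ and evaluating on $[X]$.

\begin{lemma}\label{lem:thom}
There are classes $\tau_i,\tau_j\in H^4_\pi(X)$ with
$\deg\tau_i=\deg\tau_j=1$, and classes $\sigma_j\in H^2_\pi(X)$, such that
\[
\tau_i|_{x_i}=a_ib_i\,u^2,\qquad
\tau_j|_{F_j}=c_j\,uh_j,\qquad
\sigma_j|_{F_j}=c_ju+\alpha_jh_j ,
\]
and each class vanishes on all the other components of $\Sigma$.
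\end{lemma}

\begin{proof}
Let $x$ be $x_i$ or $x_j$, and let $V$ be its chart. The Thom class of the
vector bundle $V_\pi\to B\pi$ lies in $H^4_\pi(V,V-0)\cong H^4_\pi(X,X-x)$, and
we define $\tau_i$ or $\tau_j$ to be its image in $H^4_\pi(X)$. This has degree
one and vanishes on $X-x$. The Thom class of $V_\pi$ is the product of those of
its two summands. At $x_i$ the factors restrict to the Euler classes $a_iu$ and
$b_iu$. On $F_j\cap V=\bC(0)$ they restrict to the local orientation class of
$F_j$ and to $c_ju$. This gives the first two formulas.

For the third we use the ordinary Thom class of an oriented topological
submanifold \cite[Ch.~VIII, \S11]{Dold}. The group $H^k(X,X-F_j)$ is zero for
$k<2$. For $k=2$ it is generated by a class $U$ which maps to the Poincar\'e
dual of $[F_j]$ in $H^2(X)$, and restricts to the orientation class of the
normal slice $\bC(c_j)$ at $x_j$. The class $U$ is invariant, because $\pi$
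preserves the orientations. Since the lower groups vanish, the Serre spectral
sequence shows that $U$ lifts to $H^2_\pi(X,X-F_j)$. Let $\sigma_j$ be the
image of the lift in $H^2_\pi(X)$. It vanishes on $X-F_j$, and its image in
$H^2(F_j)$ is $\alpha_jh_j$. On the slice the lift is the Thom class of
$\bC(c_j)_\pi$, so $\sigma_j|_{x_j}=c_ju$.
\end{proof}

\section{Equivariant Line Bundles}\label{sec:line}

An equivariant line bundle $L$ has an equivariant Chern class
$c_1^\pi(L)=c_1(L_\pi)\in H^2_\pi(X)$. If $L$ has weights
$\lambda_i,\lambda_j$ and $m_j=c_1(L)[F_j]$, then by naturality
\begin{equation}\label{eq:chern}
c_1^\pi(L)|_{x_i}=\lambda_iu,\qquad
c_1^\pi(L)|_{F_j}=\lambda_ju+m_jh_j .
\end{equation}
The next lemma is a well-known case of the classification of equivariant
bundles with abelian structure group \cite{LMS}. We include the usual direct
argument.

\begin{lemma}\label{lem:line}
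Every $\theta\in H^2_\pi(X)$ equals $c_1^\pi(L)$ for some equivariant line
bundle $L$.
\end{lemma}

\begin{proof}
Choose a line bundle $L$ whose Chern class is the image of $\theta$ in
$H^2(X)$. This image is invariant, so $t$ lifts to a unitary bundle map $T$ of
$L$. As $H^1(X)=0$, the map $T^p$ is multiplication by $e^{if}$ for a
continuous $f\colon X\to\bR$. Since $T^p$ commutes with $T$, the function
$f\circ t-f$ is constant, and summing over an orbit shows that it is zero. Thus
$e^{-if/p}\,T$ defines an action of $\pi$ on $L$. Again because $H^1(X)=0$, the
kernel of $H^2_\pi(X)\to H^2(X)$ is generated by $u$. Hence
$\theta=c_1^\pi(L\otimes\bC(k))$ for some $k$.
\end{proof}

\section{The proof of Theorem A}\label{sec:proof}

We need two properties of the degree.

\begin{lemma}\label{lem:degree}
Let $z\in H^4_\pi(X)$.
\begin{enumerate}
\item[(i)] $\deg z=0$ if and only if $z=u\theta$ for some
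$\theta\in H^2_\pi(X)$.
\item[(ii)] If $z|_\Sigma=0$, then $\deg z\equiv0\pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S^1\subset\bC(1)$ be the unit circle. The circle bundle
$(X\times S^1)_\pi\to X_\pi$ has Euler class $u$. Since $\pi$ acts freely on
$X\times S^1$, the total space has the cohomology of $M=(X\times S^1)/\pi$, and
we have the exact Gysin sequence
\[
H^2_\pi(X)\xrightarrow{\ u\ }H^4_\pi(X)\longrightarrow H^4(M).
\]
Now $M$ is a mapping torus with fibre $X$, so
$H^4(M,X)\cong H^3(X)\cong H_1(X)=0$ and $H^4(M)\to H^4(X)$ is injective. The
composite $H^4_\pi(X)\to H^4(M)\to H^4(X)=\bZ$ is the degree, whose kernel is
therefore $u\,H^2_\pi(X)$.

(ii) The class $z$ lifts to $H^4_\pi(X,\Sigma)$. The action is free off
$\Sigma$, so the projection $X_\pi\to X/\pi$ has contractible fibres there and
induces an isomorphism $H^*(X/\pi,\Sigma)\cong H^*_\pi(X,\Sigma)$. (See
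\cite[Ch.~VII, \S1]{Bredon}; these spaces are paracompact and locally
contractible, so \v Cech and singular cohomology agree.) Hence $z$ is pulled
back from a class $w\in H^4(X/\pi,\Sigma)=H^4_c(W)$, where $W=(X-\Sigma)/\pi$.
Since $X-\Sigma\to W$ is a $p$-fold covering of oriented $4$-manifolds,
$\deg z=p\cdot w[W]$.
\end{proof}

\begin{proof}[The proof of Theorem A]
Given any integers $\lambda_i,\lambda_j,m_j$, choose integers
\[
n_i\equiv\frac{\lambda_i}{a_ib_i},\qquad
n_j\equiv\frac{c_jm_j-\lambda_j\alpha_j}{c_j^2},\qquad
k_j\equiv\frac{\lambda_j}{c_j}\pmod p,
\]
and put
\begin{equation}\label{eq:z}
z=\sum_{i\in I}n_i\tau_i+\sum_{j\in J}\bigl(n_j\tau_j+k_j\,u\sigma_j\bigr)
\in H^4_\pi(X).
\end{equation}
Then $\deg z=\sum n_i+\sum n_j$, which reduces modulo $p$ to the left side of
\eqref{eq:main}. Since $pu=0$ and $n_jc_j+k_j\alpha_j\equiv m_j$,
Lemma~\ref{lem:thom} gives
\begin{equation}\label{eq:zres}
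z|_{x_i}=u\cdot\lambda_iu,\qquad z|_{F_j}=u\cdot(\lambda_ju+m_jh_j).
\end{equation}

Suppose that $L$ has weights $\lambda_i,\lambda_j$, and take
$m_j=c_1(L)[F_j]$. By \eqref{eq:chern} and \eqref{eq:zres}, the class
$z-u\,c_1^\pi(L)$ vanishes on $\Sigma$. It has the same degree as $z$, so
Lemma~\ref{lem:degree}(ii) gives \eqref{eq:main}.

Conversely, suppose that \eqref{eq:main} holds. After changing one of the
integers $n_i,n_j$ by a multiple of $p$, we have $\deg z=0$. By Lemmas
\ref{lem:degree}(i) and \ref{lem:line}, $z=u\,c_1^\pi(L)$ for an equivariant
line bundle $L$. Restrict this equation to the points $x_i$ and $x_j$. Since
$u^2$ has order $p$, \eqref{eq:zres} shows that $L$ has weights
$\lambda_i,\lambda_j$.
\end{proof}

\begin{remark}
Comparing the coefficients of $uh_j$ in the last step shows that also
$c_1(L)[F_j]\equiv m_j\pmod p$. One cannot ask for equality: take $m_j=p$ for a
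rotation of $S^4$ about a $2$-sphere.
\end{remark}

\begin{remark}
The argument makes no use of the action on $H_2(X)$, the genus of the $F_j$, or
the primality of $p$. So Theorem~A holds for every orientation-preserving,
semi-free, locally linear action of a non-trivial finite cyclic group on a
closed, connected, oriented $4$-manifold with $H_1(X)=0$, provided that the
fixed surfaces are orientable.
\end{remark}

\begin{example}[A linear model on $\CP^2$]
Let $t$ multiply the first homogeneous coordinate by $\zeta^a\neq1$. The fixed
point $x_1=[1:0:0]$ has rotation numbers $(-a,-a)$, and the fixed line $F_2$
has $c_2=a$ and $\alpha_2=1$. The class $\tau_1-\tau_2$ has degree zero, and
restricts to $a^2u^2$ on $x_1$ and to $-a\,uh_2$ on $F_2$. Division by $u$
produces a bundle with $\lambda_1\equiv a^2$, $\lambda_2\equiv0$ and
$m_2\equiv-a$. These are the data of the $a$-th power of the tautological
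bundle.
\end{example}

\section{Equivariant $SU(2)$ Bundles}\label{sec:su2}

In this section we recover a second congruence, which was obtained in \cite{AH}
by a further use of the twisted signature formula.

\begin{theorem}[{\cite[Theorem 7.1]{AH}}]
Let $E$ be an equivariant $SU(2)$-bundle over $(X,\pi)$, with
$E|_{x_i}=\bC(\lambda_i)\oplus\bC(-\lambda_i)$ and
$E|_{F_j}=L_j\oplus L_j^{-1}$, where $L_j$ has weight $\lambda_j$ and
$c_1(L_j)[F_j]=m_j$. Then
\[
\sum_{i\in I}\frac{\lambda_i^2}{a_ib_i}
+\sum_{j\in J}\frac{2c_j\lambda_jm_j-\lambda_j^2\alpha_j}{c_j^2}
\equiv-c_2(E)[X]\pmod p .
\]
\end{theorem}

\begin{proof}
The class $-c_2(E_\pi)$ restricts to $\lambda_i^2u^2$ on $x_i$, and to
$(\lambda_ju+m_jh_j)^2=\lambda_j^2u^2+2\lambda_jm_j\,uh_j$ on $F_j$. Form the
class $z$ of \eqref{eq:z} from the integers
$\lambda_i^2,\lambda_j^2,2\lambda_jm_j$, and apply Lemma~\ref{lem:degree}(ii)
to $z+c_2(E_\pi)$.
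\end{proof}

\end{document}
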